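\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}
\newcommand{\proof}{\noindent{\sc Proof.~}}
\newcommand{\qed}{\hfill{\sc Q.E.D.}\medskip}
\newcommand{\cst}{\mathrm{C}^*}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\II}{\mathbb I}
\newcommand{\Bohr}{\mathbb{AP}}
\newcommand{\AP}{\mathrm{AP}}
\newcomm{\WAP}{\mathrm{WAP}}
\newcommand{\CAP}{\mathrm{CAP}}
\newcommand{\VN}{\mathrm{VN}}
\newcommand{\FA}{\mathrm{A}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\re}{\mathrm{Re}\,}
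\newcommand{\Ex}{\mathbf E\,}
\newcommand{\m}{\mathfrak m}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\del}{\delta}
\newcommand{\om}{\omega}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\tens}{\otimes}

\begin{document}

\title{Almost periodicity for discrete quantum groups\\ and Fourier algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which parts of the theory of almost periodic functions survive for discrete quantum groups. The almost periodic and weakly almost periodic elements need not form algebras, which settles a question going back to the work of Dunkl and Ramirez. In fact every element of the group von Neumann algebra of $SU(2)$ is a product of two almost periodic ones. For an amenable or almost connected group $G$, the space $\WAP(\widehat G)$ is an algebra exactly when $G$ has an open abelian subgroup. Invariant means may fail to exist as well: there is none on the almost periodic elements for the dual of $O_N^+$ or $U_N^+$ with $N\geq3$. In contrast, the completely almost periodic elements of every countable discrete quantum group carry a unique invariant mean. Modulo its null ideal they form the reduced quantum Bohr compactification.
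\end{abstract}

\section{Introduction}

The theory of almost periodic functions on a group rests on three facts. Almost periodic functions form an algebra, and so do weakly almost periodic ones. By theorems of von Neumann and Ryll-Nardzewski both algebras have an invariant mean, even if the group is not amenable. Finally, every almost periodic function is a uniform limit of matrix elements of finite dimensional unitary representations. So\l tan \cite{So} turned the last fact into the definition of the Bohr compactification $\Bohr$ of a discrete quantum group $(A,\del)$. He also noted that for a classical group $\Bohr$ consists of the multipliers $x$ with $\del(x)\in\mathrm M(A)\tens\mathrm M(A)$.

The original definitions, by compactness or weak compactness of the set of translates, make sense for any quantum group and give spaces $\AP\subset\WAP$. For the dual $\widehat G$ of a locally compact group they were introduced in 1973 by Dunkl and Ramirez \cite{DR} and studied further in \cite{Gr,Ch}. To our knowledge it has remained open ever since whether $\AP(\widehat G)$ and $\WAP(\widehat G)$ are always algebras. Runde \cite{R2} and Daws \cite{D2} proposed substitutes which avoid this difficulty. For discrete quantum groups Runde's substitute, the algebra $\CAP$ of completely almost periodic elements, is given by So\l tan's tensor product condition.

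A second open question is whether $\WAP$ always has an invariant mean (cf.~\cite{R1,D2}). Das and Daws \cite{DD} constructed a mean on the quantum Eberlein algebra. Recent work on means and products in Hopf--von Neumann algebras can be found in \cite{F1,F2}. As for the third fact, $\AP(\widehat G)$ is known to be larger than $\Bohr$ for some compact groups \cite{Ch,Rin}. The equality $\CAP=\Bohr$ holds for compact quantum groups of Kac type \cite{D1}. In \cite{ACN} it is proved in the subhomogeneous case and observed to fail in general.

In this paper we answer both questions in the negative and prove a form of the third fact which holds for all discrete quantum groups.
\begin{itemize}
\item For a unimodular discrete quantum group, $\WAP$ is an algebra if and only if the matrix blocks of $A$ have bounded size. If the number of blocks of size at most $n$ grows subexponentially, then every multiplier is a product of two elements of $\AP$ (Theorems \ref{factor} and \ref{alg}). For Fourier algebras we decide when $\WAP(\widehat G)$ is an algebra for all amenable and all almost connected groups (Theorem \ref{lc}).
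\item For the duals of $O_N^+$ and $U_N^+$ with $N\geq3$ there is no invariant mean even on $\AP$ (Theorem \ref{nomean}).
\item The algebra $\CAP$ always has a unique invariant mean. It is a trace, and $\CAP$ is the sum of $\Bohr$ and the null ideal of this trace (Theorem \ref{bohr}).
\end{itemize}

The paper is arranged as follows. Section \ref{defs} fixes notation and gives a criterion for weak almost periodicity. In Section \ref{main} we formulate the general results, first for unimodular and then for arbitrary discrete quantum groups. Section \ref{first} specializes them to duals of compact groups.

Section \ref{random} contains our main tool, an estimate for random multipliers. Random unitaries have a long history in harmonic analysis on compact groups \cite{MP}. The smoothing method we apply to them is taken from \cite{CG,Zh,AA}. The results of Section \ref{main} are proved in Section \ref{proofs}. There we also use a martingale argument familiar from Poisson boundaries \cite{Iz}, an averaging argument from the theory of weak mixing \cite{Vi} and a left inverse of the comultiplication, as in \cite{D1}.

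Section \ref{further} consists of further examples. We treat free quantum groups by means of a variant of the Vaes--Vergnioux boundary \cite{VV}, and then turn to free groups and general locally compact groups.

\section{Definitions and notation}\label{defs}

Throughout, $(A,\del)$ is the discrete quantum group dual to a compact quantum group $\GG$. We assume that the set $\II$ of classes of irreducible representations of $\GG$ is countable, and that all locally compact groups are second countable. For $\pi\in\II$ we fix a unitary representative $U^\pi$ on a space $H_\pi$ of dimension $d_\pi$. Thus
\[
A=\bigoplus_{\pi\in\II}B(H_\pi),\qquad M:=\mathrm M(A)=\prod_{\pi\in\II}B(H_\pi),\qquad A^*=M_*.
\]
An element $x\in M$ acts as an operator $x_U$ in each finite dimensional representation $U$ of $\GG$, compatibly with intertwiners, and $\del(x)_{\sigma,\pi}=x_{\sigma\tens\pi}$. The counit is denoted by $e$ and the normalized trace of $B(H_\pi)$ by $\tr_\pi$. We put $\om_{\xi,\eta}(a)=\langle\xi|a\eta\rangle$. Tensor products of $\cst$-algebras are minimal. For $F,S\subset\II$ we write $1_S$ for the central projection of $M$ given by $S$, and $FS$ for the set of irreducible constituents of the products $\sigma\tens\pi$ with $\sigma\in F$ and $\pi\in S$.

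For $\om,\om'\in A^*$ and $x\in M$ let
\[
\om*\om'=(\om\tens\om')\del,\qquad L_\om x=(\om\tens\id)\del(x),\qquad R_\om x=(\id\tens\om)\del(x).
\]
The maps $L_\om$ and $R_{\om'}$ commute. The Fourier transform $f_\om=\sum_\pi(\om\tens\id)U^\pi$ lies in the reduced $\cst$-algebra of $\GG$. It satisfies $\|f_\om\|\leq\|\om\|$ and $f_{\om*\om'}=f_\om f_{\om'}$. If $(A,\del)$ is unimodular, then the Haar state $h$ of $\GG$ is a trace, the transposes of the $U^\pi$ are unitary, and
\begin{equation}\label{planch}
\|f_\om\|_2^2:=h(f_\om^*f_\om)=\sum_\pi d_\pi^{-1}\Tr(a_\pi^*a_\pi)\qquad\text{for }\om=\sum_\pi\Tr(a_\pi\,\cdot\,).
\end{equation}

\begin{definition}
An element $x\in M$ is called
\begin{itemize}
\item[{\rm(1)}] {\em almost periodic} if the operator $A^*\ni\om\mapsto L_\om x\in M$ is compact,
\item[{\rm(2)}] {\em weakly almost periodic} if this operator is weakly compact,
\item[{\rm(3)}] {\em completely almost periodic} if $\del(x)\in M\tens M$.
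\end{itemize}
The corresponding spaces are denoted by $\AP$, $\WAP$ and $\CAP$.
\end{definition}

Passing to adjoints shows that $L$ may be replaced by $R$ in (1) and (2). The symbol $\Bohr$ is reserved for the closed linear span of matrix elements of finite dimensional unitary representations of $(A,\del)$. By \cite[Theorem 3.7]{So}, $(\Bohr,\del)$ is a compact quantum group. We have
\[
\Bohr\subset\CAP\subset\AP\subset\WAP.
\]
All four spaces are closed, self-adjoint and invariant under the maps $L_\om$ and $R_\om$, and $\CAP$ is a unital $\cst$-algebra. An {\em invariant mean}\/ on such a space is a state $\m$ with $\m(L_\om x)=\m(R_\om x)=\om(1)\m(x)$ for all $x$ and $\om$.

A bounded bilinear form $b$ has the {\em double limit property}\/ if, for all bounded sequences $(\om_i)$ and $(\om'_j)$, the two iterated limits of $b(\om_i,\om'_j)$ agree whenever both exist. By Grothendieck's criterion, $x\in\WAP$ if and only if the form $b_x(\om,\om')=(\om*\om')(x)$ has this property.

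\begin{lemma}\label{dl}
Let $B$ be a separable $\cst$-algebra and $b$ a bounded bilinear form on $B^*$. Let $T$ be a bounded operator from $B^*$ to a Hilbert space which sends weak$^*$ null sequences to weakly null sequences. Assume that for some constant $C$
\[
\limsup_j\max\bigl\{|b(\om,\om'_j)|,|b(\om'_j,\om)|\bigr\}\leq C\|T\om\|^{1/2}
\]
whenever $\om,\om'_j$ lie in the unit ball and $\om'_j\to0$ weak$^*$. Then $b$ has the double limit property.
\end{lemma}

\proof
After passing to subsequences, $(\om_i)$ and $(\om'_j)$ converge weak$^*$ and all limits below exist. The order of limits is irrelevant when one sequence is constant. So we may subtract the weak$^*$ limits, rescale, and assume that both sequences are weak$^*$ null and lie in the unit ball. By Mazur's theorem there are convex combinations $\widetilde\om_n$ of $\{\om_i:i\geq n\}$ with $\|T\widetilde\om_n\|\to0$. Hence
\[
\lim_i\lim_jb(\om_i,\om'_j)=\lim_n\lim_jb(\widetilde\om_n,\om'_j)=0.
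\]
The other iterated limit vanishes for the same reason.
\qed

\section{Almost periodic elements}\label{main}

\subsection{The unimodular case}

\begin{definition}
A set $S\subset\II$ is {\em sparse} if $\sum_{\pi\in S}\exp(-sd_\pi)<\infty$ for every $s>0$.
\end{definition}

By Weyl's dimension formula, $\II$ itself is sparse when $\GG$ is a compact connected semisimple Lie group. It is also sparse for $O_N^+$ and $U_N^+$ with $N\geq3$.

\begin{theorem}\label{factor}
Let $(A,\del)$ be unimodular with $\II$ sparse. Then every element of $M$ is a product of two almost periodic elements. If\/ $\II$ is infinite, there is $x\in\AP$ with $x^*x\notin\WAP$, so neither $\AP$ nor $\WAP$ is an algebra.
\end{theorem}

\begin{theorem}\label{alg}
For a unimodular $(A,\del)$ the following statements are equivalent:
\begin{itemize}
\item[{\rm(1)}] $\WAP$ is a $\cst$-algebra,
\item[{\rm(2)}] $x^*x\in\WAP$ for every $x\in\WAP$,
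\item[{\rm(3)}] $\sup_\pi d_\pi<\infty$.
\end{itemize}
\end{theorem}

Both theorems will be proved in Section \ref{proofs}. The elements outside $\WAP$ come from the next lemma.

\begin{lemma}\label{thick}
{\rm(1)} If $S$ is sparse and $F$ is finite, then $FS$ and $SF$ are sparse.

{\rm(2)} If $\sup_\pi d_\pi=\infty$, there is a sparse set $S$ with $1_S\notin\WAP$.
\end{lemma}

\proof
By Frobenius reciprocity the constituents of $\sigma\tens\pi$ and of $\pi\tens\sigma$ have dimension at least $d_\pi/d_\sigma$. In particular each product has at most $d_\sigma^2$ constituents. This gives (1).

Let $(F_k)$ be finite sets increasing to $\II$. By the same observation we can choose $\pi_k$ of such large dimension that the sets $S_k=F_k\{\pi_k\}\cup\{\pi_k\}F_k$ are pairwise disjoint and $\sum_{\rho\in S_k}\exp(-d_\rho/k)\leq2^{-k}$. Then $S=\bigcup_kS_{2k}$ is sparse. The number $(\tr_{\pi_{2i+1}}*\tr_{\pi_{2j}})(1_S)$ equals $1$ for fixed $i$ and large $j$, and equals $0$ for fixed $j$ and large $i$.
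\qed

\subsection{The general case}

For completely almost periodic elements neither unimodularity nor amenability is needed to obtain a satisfactory theory.

\begin{theorem}\label{bohr}
Let $(A,\del)$ be a discrete quantum group.
\begin{itemize}
\item[{\rm(1)}] The algebra $\CAP$ has a unique invariant mean $\m$. It is a trace and it extends the Haar state of\/ $\Bohr$.
\item[{\rm(2)}] Let $J=\{x\in\CAP:\m(x^*x)=0\}$. Then $\CAP=\Bohr+J$. In particular $\CAP/J$ is the reduced $\cst$-algebra of the Bohr compactification of $(A,\del)$.
\end{itemize}
\end{theorem}

The proof is also deferred to Section \ref{proofs}. Together with the orthogonality relations the theorem gives Parseval's identity
\[
\m(x^*x)=\sum_v\dim v\sum_{i,j}|\m(v_{ij}^*x)|^2\qquad(x\in\CAP),
\]
where $v$ runs over the classes of irreducible finite dimensional unitary representations of $(A,\del)$.

\section{First examples}\label{first}

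\paragraph{Dual of a compact group.}
For a locally compact group $G$ with regular representation $\lambda$, the Fourier algebra $\FA(G)=\VN(G)_*$ acts on $\VN(G)$ by $\langle v\cdot x,w\rangle=\langle x,vw\rangle$. The spaces $\AP(\widehat G)$ and $\WAP(\widehat G)$ are defined by compactness and weak compactness of $v\mapsto v\cdot x$. We refer to \cite{KL} for standard facts on $\FA(G)$.

If $G$ is compact, these are the spaces $\AP$ and $\WAP$ for $A=\cst(G)$. By Moore's theorem \cite{Mo}, the irreducible representations of $G$ have bounded dimension if and only if $G$ has an open abelian subgroup. Theorems \ref{factor} and \ref{alg} therefore give:

\begin{corollary}\label{cpt}
Let $G$ be a compact group. Then $\WAP(\widehat G)$ is an algebra if and only if $G$ has an open abelian subgroup. If $G$ is a connected semisimple Lie group, then every element of\/ $\VN(G)$ is a product of two elements of $\AP(\widehat G)$.
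\end{corollary}

\paragraph{The null ideal.}
For compact $G$ the algebra $\Bohr$ is generated by $\lambda(G)$. So Theorem \ref{bohr} identifies $\CAP/J$ with the reduced $\cst$-algebra of $G$ made discrete. The ideal $J$ can be non-zero. For $G=SU(2)$, Drinfeld's theorem \cite{Dr} provides a finite symmetric average of operators $\lambda(g)$ with $1$ as an isolated simple eigenvalue. Hence $\Bohr$ contains the projection $\mathfrak h$ onto the constants (cf.~\cite{CLR}). Since $\|L_{\tr_\pi}\mathfrak h\|=d_\pi^{-2}$, we have $\mathfrak h\in J$. In particular \cite[Proposition 4.3]{So}, which we do not use, needs an additional hypothesis. For compact groups with $\CAP\neq\Bohr$ see \cite[Remark 6.5]{ACN}.

\section{Random multipliers}\label{random}

In this section $(A,\del)$ is unimodular. Let $u=(u_\pi)\in M$ have independent components, with $u_\pi$ Haar distributed in the unitary group of $H_\pi$. We fix $y\in M$ with $\|y\|\leq1$ and study $x=yu$.

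\begin{lemma}\label{subg}
For finitely supported $\om\in A^*$ we have $\Ex\exp\bigl(\re\om(x)\bigr)\leq\exp\bigl(\tfrac12\|f_\om\|_2^2\bigr)$.
\end{lemma}

\proof
We use the comparison with Gaussian matrices from \cite{MP}. Let $g$ be a $d\times d$ matrix of independent complex Gaussian variables of variance $1/d$. In the decomposition $g=w|g|$ the unitary $w$ is Haar distributed and independent of $|g|$, and $\Ex|g|=c1$ for a scalar $c$. As $\Ex\tr|g|^2=1$ and $\Ex\tr|g|^4=2$, H\"older's inequality gives $c^2\geq1/2$. By Jensen's inequality,
\[
\Ex\exp\bigl(\re\Tr(aw)\bigr)\leq\Ex\exp\bigl(c^{-1}\re\Tr(ag)\bigr)\leq\exp\Bigl(\frac{\Tr(a^*a)}{2d}\Bigr)
\]
for every matrix $a$. Apply this to $a=a_\pi y_\pi$ and use independence and \eqref{planch}.
\qed

The next lemma is a version of the variational argument of \cite{CG,Zh,AA}. Let $K_1,\dots,K_r$ be finite dimensional complex Hilbert spaces and let $\beta>0$. For $z\in K_1\times\dots\times K_r$ let $\gamma_z$ be the probability measure with density proportional to $\exp(-\beta\|\theta-z\|^2)$. Let $\Omega$ be the set of $r$-tuples of unit vectors.

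\begin{lemma}\label{var}
Let $X$ be a random real multilinear form on $K_1\times\dots\times K_r$, and let $v$ be a continuous function with $\Ex\exp(tX(\theta))\leq\exp(t^2v(\theta)/2)$ for all $\theta$ and all $t>0$. Assume that $\beta\int v\,d\gamma_z\leq D$ for all $z\in\Omega$, where $D>0$. Then with probability at least $1-\exp(-\beta)$
\[
\sup_{z\in\Omega}X(z)\leq\sqrt{2(r+1)D}.
\]
\end{lemma}

\proof
The variable $Z=\int\exp(tX-t^2v/2)\,d\gamma_0$ has mean at most $1$. So $\log Z\leq\beta$ with the stated probability. For $z\in\Omega$ we have $\int\log(d\gamma_z/d\gamma_0)\,d\gamma_z=r\beta$, and $\int X\,d\gamma_z=X(z)$ by multilinearity. Jensen's inequality for $\gamma_z$ gives
\[
\log Z\geq tX(z)-\frac{t^2D}{2\beta}-r\beta.
\]
Now take $t=\beta\sqrt{2(r+1)/D}$.
\qed

\begin{proposition}\label{rand}
{\rm(1)} If $y$ is supported on a sparse set, then $x\in\WAP$ almost surely.

{\rm(2)} If\/ $\II$ is sparse, then $x\in\AP$ almost surely.
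\end{proposition}

\proof
For $\pi\in\II$ of dimension $m$ and $\theta=(\eta,\eta')\in H_\pi\times H_\pi$ let $g_\theta=(\om_{\eta,\eta'}\tens\id)U^\pi$. If $z$ is a pair of unit vectors, then $\|g_z\|\leq1$, $\|g_z\|_2^2=1/m$ and
\begin{equation}\label{smooth}
\int g_\theta g_\theta^*\,d\gamma_z(\theta)=g_zg_z^*+c_m1,\qquad c_m=\frac2\beta+\frac m{\beta^2}.
\end{equation}
To see this, write $\theta$ as $z$ plus centered noise of covariance $\beta^{-1}$. The mixed terms integrate to zero. By unitarity of $U^\pi$ and of its transpose, each term with noise in one argument contributes $1/\beta$, and the term with noise in both contributes $m/\beta^2$. The same formula holds for $g_\theta^*g_\theta$.

{\sc Ad (1).} Let $S$ be the support of $y$. Take $\om\neq0$ in the unit ball of $A^*$ with finite support $F$, and put $f=f_\om$ and $s=\|f\|_2\in(0,1]$. We apply Lemma \ref{var} with $r=2$ and $\beta=sm$ to $X(\eta,\eta')=\re(\om*\om_{\eta,\eta'})(x)$. By Lemma \ref{subg} we can take $v(\theta)=\|fg_\theta\|_2^2=h(f^*fg_\theta g_\theta^*)$. By \eqref{smooth},
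\[
\beta\int v\,d\gamma_z\leq\beta\Bigl(\frac1m+s^2c_m\Bigr)\leq4s.
\]
So $\|(L_\om x)_\pi\|\leq5\sqrt s$ outside an event of probability $\exp(-sd_\pi)$. This component vanishes unless $\pi$ belongs to the sparse set $\overline FS$. The Borel--Cantelli lemma shows that almost surely
\[
\dist(L_\om x,A)\leq5\|f_\om\|_2^{1/2}.
\]
Almost surely this holds on a countable dense subset of the unit ball of $A^*$, and hence on the whole ball. The same is true for $R_\om x$. Now Lemma \ref{dl} applies with $B=A$, $b=b_x$ and $T\om=f_\om\in L^2(\GG)$.

{\sc Ad (2).} Fix $s\in(0,1]$. Let $\sigma,\pi\in\II$ have dimensions $n,m\geq s^{-4}$. We assume $n\leq m$, the other case being symmetric. Apply Lemma \ref{var} with $r=4$ and $\beta=sm$ to
\[
X(\xi,\xi',\eta,\eta')=\re(\om_{\xi,\xi'}*\om_{\eta,\eta'})(x)\qquad(\xi,\xi'\in H_\sigma,\ \eta,\eta'\in H_\pi).
\]
Here $c_n\leq c_m\leq3/(s^2m)$. Using \eqref{smooth} for both representations we get
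\[
\beta\int v\,d\gamma_z\leq\beta\Bigl(\frac1m+\frac{c_m}n+\frac{c_n}m+c_nc_m\Bigr)\leq s+\frac{15}{s^3n}\leq16s.
\]
So outside an event of probability $\exp(-s\max\{d_\sigma,d_\pi\})$ the restriction of $b_x$ to $B(H_\sigma)_*\times B(H_\pi)_*$ has norm at most $13\sqrt s$. The sum of these probabilities is at most $\bigl(\sum_\pi\exp(-sd_\pi/2)\bigr)^2<\infty$. Moreover only finitely many $\pi$ have $d_\pi<s^{-4}$.

Almost surely, then, there is a finite set $F$ such that the bound holds for all $\sigma,\pi\notin F$. Since $A^*$ is the $\ell^1$-sum of the spaces $B(H_\pi)_*$, the form $b_x$ is within $13\sqrt s$ of a form of finite rank. Let $s$ tend to $0$ along a sequence.
\qed

\section{Proofs}\label{proofs}

\paragraph{Proof of Theorem \ref{factor}.}
Let $\|y\|\leq1$. By Proposition \ref{rand}(2), almost surely both $yu$ and $u$ lie in $\AP$, and $y=(yu)u^*$. If $\II$ is infinite, then the dimensions $d_\pi$ are unbounded. With $S$ as in Lemma \ref{thick}(2), the element $x=1_Su$ is almost surely in $\AP$, while $x^*x=1_S\notin\WAP$.
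\qed

\paragraph{Proof of Theorem \ref{alg}.}
Clearly (1) implies (2). If (3) fails, then by Lemma \ref{thick}(2) and Proposition \ref{rand}(1) the element $x=1_Su$ almost surely violates (2).

Assume (3) and let $d=\max d_\pi$. Then $M$ embeds into $\mathrm C(\beta\II,M_d)$, where weak convergence of bounded sequences is pointwise convergence. So the product of two weakly compact subsets of $M$ is weakly compact. For $x\in\WAP$ let $K_x$ be the weak closure of $\{L_\om x:\|\om\|\leq1\}$. If $x,y\in\WAP$, if $\xi,\eta\in H_\pi$ are unit vectors and $(\zeta_k)$ is an orthonormal basis of $H_\pi$, then
\[
L_{\om_{\xi,\eta}}(xy)=\sum_kL_{\om_{\xi,\zeta_k}}(x)\,L_{\om_{\zeta_k,\eta}}(y)
\]
lies in the sum of $d$ copies of $K_xK_y$. The unit ball of $A^*$ is the closed convex hull of such functionals $\om_{\xi,\eta}$. By Krein's theorem $xy\in\WAP$.
\qed

\paragraph{Proof of Theorem \ref{bohr}.}
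Fix a probability measure $\mu$ on $\II$ with full support.

\medskip
{\sc Step 1: harmonic elements of $\CAP$ are scalar.} Let $r_\pi\in H_{\overline\pi}\tens H_\pi$ be an invariant unit vector. Then $\ph_\pi(a)=\langle r_\pi|(1\tens a)r_\pi\rangle$ is the normalized quantum trace, and each $\ph_\sigma*\ph_\pi$ is a convex combination of the states $\ph_\rho$. Put $\ph=\sum\mu(\pi)\ph_\pi$. This is a faithful normal state of $M$. Write $\ph^{*n}=\sum\mu_n(\pi)\ph_\pi$ and let $\Psi_n=\sum\mu_n(\pi)\om_{r_\pi,r_\pi}$. Then $\Psi_n$ is a normal state of $M\overline\tens M$ with
\[
\Psi_n\circ\del=e,\qquad\Psi_n(1\tens\,\cdot\,)=\ph^{*n}.
\]

Call $b\in M$ harmonic if $R_\ph b=b$. For such $b$ put $c=\del(b)-b\tens1$. Then
\[
(\ph^{*n}\tens\ph)(c^*c)=\ph^{*(n+1)}(b^*b)-\ph^{*n}(b^*b).
\]
These numbers are non-negative and have bounded partial sums, so they tend to $0$. For $a\in M$ let $z_n=(\Psi_n\tens\id)(a\tens c)$. The Kadison--Schwarz inequality gives $\ph(z_n^*z_n)\leq\|a\|^2(\ph^{*n}\tens\ph)(c^*c)$. Hence
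\begin{equation}\label{mart}
(\Psi_n\tens\id)\bigl(a\tens\del(b)\bigr)-\Psi_n(a\tens b)1\longrightarrow0\qquad\text{weak}^*.
\end{equation}

Let $x\in\CAP$ be harmonic. A point-weak$^*$ cluster point $\Pi$ of the Ces\`aro means of the powers of $R_\ph$ is a unital completely positive projection of $M$ onto the harmonic elements. All slices $L_\om x$ are harmonic, so the contraction $\id\tens\Pi$ of $M\tens M$ fixes $\del(x)$. Given $\eps>0$ we can therefore find a finite sum with $\|\del(x)-\sum a_i\tens b_i\|\leq\eps$ and all $b_i$ harmonic. By coassociativity $x=(\Psi_n\tens\id)(\id\tens\del)\del(x)$. Thus
\[
\Bigl\|x-\sum_i(\Psi_n\tens\id)\bigl(a_i\tens\del(b_i)\bigr)\Bigr\|\leq\eps
\]
for every $n$. By \eqref{mart}, $\dist(x,\CC1)\leq\eps$. So $x$ is a scalar.

\medskip
{\sc Step 2: the mean.} Let $x\in\CAP$. The Ces\`aro means of $R_\ph^kx$ lie in a norm compact set. Their cluster points are harmonic and belong to $\CAP$, so they are scalars. The same argument for the opposite comultiplication gives a normal state $\ph'$ such that the Ces\`aro means of $L_{\ph'}^kx$ have only scalar cluster points.

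If $R_{\om_n}x\to c1$ and $L_{\om'_n}x\to c'1$ for normal states $\om_n,\om'_n$, then $L_{\om'_n}R_{\om_n}x$ tends to both limits, and $c=c'$. Hence both sequences of Ces\`aro means converge to the same scalar $\m(x)1$. Clearly $\m$ is a state. It is invariant because left and right translations commute. Moreover,
\begin{equation}\label{uniq}
\m'\in\CAP^*\text{ and }\m'\circ R_\om=\om(1)\m'\text{ for all }\om\quad\Longrightarrow\quad\m'=\m'(1)\m.
\end{equation}
So $\m$ is unique. Its restriction to $\Bohr$ is invariant, and hence is the Haar state.

\medskip
{\sc Step 3: $\m$ extends to a trace on $M$.} Let $\tau_0=\sum\mu(\pi)\tr_\pi$. Suppose that $b=b^*\in\CAP$ is fixed by $R_{\tau_0}$, and let $s$ be the maximum of its spectrum. Choose normal states $\om_n$ such that $\om_n(b)\to s$ and $L_{\om_n}b$ converges in norm to some $b'$. Then $b'\leq s1$ and $R_{\tau_0}b'=b'$, so
\[
\tau_0(b')=e(R_{\tau_0}b')=e(b')=s.
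\]
As $\tau_0$ is faithful, $b'=s1$, and therefore $\m(b)=s$. Applying this to $-b$ we see that $b$ is a scalar.

It follows that for $x\in\CAP$ the Ces\`aro means of $R_{\tau_0}^kx$ converge to $\m(x)1$. Let $\tau\in M^*$ be a weak$^*$ cluster point of the Ces\`aro means of the traces $\tau_0^{*k}$. Applying the counit we get $\m=\tau|_{\CAP}$. This completes the proof of statement (1).

\medskip
{\sc Step 4: decomposition of the GNS space.} Let $(L^2(M,\tau),\pi_\tau,\Lambda)$ be the GNS construction and let $\cH$ be the closure of $\Lambda(\CAP)$. By invariance of $\m$ the formula
\[
W_\pi\bigl(\Lambda(x)\tens\xi\bigr)=\del(x)\bigl(\Lambda(1)\tens\xi\bigr)\qquad(x\in\CAP,\ \xi\in H_\pi)
\]
defines an isometry of $\cH\tens H_\pi$. The family $W=(W_\pi)$ satisfies $(\id\tens\om)(W)\Lambda(x)=\Lambda(R_\om x)$. So $f_\om\mapsto(\id\tens\om)W$ is a unital homomorphism on the Hopf $*$-algebra of $\GG$. It takes the invertible matrix $U^\pi$ to $W_\pi$. Therefore $W$ is a unitary representation of $(A,\del)$.

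We claim that $\cH$ is spanned by finite dimensional subrepresentations. Let $\cH_0$ be the orthogonal complement of their span. If $\cH_0\neq0$, then for some $x\in\CAP$ the projection $\zeta$ of $\Lambda(x)$ onto $\cH_0$ is a unit vector. Approximate $\del(x)$ within $1/2$ by a finite sum $\sum a_i\tens b_i$. Let $p$ be the projection onto the span of the components of the vectors $\Lambda(a_i)$ in $\cH_0$. Then
\begin{equation}\label{tight}
\bigl\|(p\tens1)W_\pi(\zeta\tens\xi)\bigr\|^2\geq\tfrac34\|\xi\|^2\qquad(\pi\in\II,\ \xi\in H_\pi).
\end{equation}
On the Hilbert--Schmidt operators on $\cH_0$ consider the contractions
\[
\Theta_\pi(Y)=(\id\tens\tr_\pi)\bigl(W_\pi(Y\tens1)W_\pi^*\bigr).
\]
Their convex hull is a semigroup. So the element $Y$ of least norm in the closed convex hull of $\{\Theta_\pi(|\zeta\rangle\langle\zeta|):\pi\in\II\}$ is fixed by every $\Theta_\pi$. It is positive, and $\Tr(pY)\geq3/4$ by \eqref{tight}. The map $\Theta_\pi$ is an isometry followed by an orthogonal projection, so $\Theta_\pi(Y)=Y$ forces $W_\pi(Y\tens1)W_\pi^*=Y\tens1$. An eigenspace of $Y$ for a non-zero eigenvalue is then a finite dimensional subrepresentation of $\cH_0$. This contradiction proves the claim.

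\medskip
{\sc Step 5: $\Lambda(\Bohr)$ is dense in $\cH$.} Let $(\zeta_j)$ be an orthonormal basis of a finite dimensional subrepresentation. Then $W(\zeta_j\tens\xi)=\sum_i\zeta_i\tens v_{ij}\xi$ for a unitary representation $(v_{ij})$ of $(A,\del)$. Since $\tau$ is a trace, $\CAP$ also acts on $\cH$ from the right. Put $\eta_k=\sum_j\zeta_jv_{kj}^*$. Then
\[
W(\eta_k\tens\xi)=\sum_{i,j,l}\zeta_iv_{kl}^*\tens v_{ij}v_{lj}^*\xi=\eta_k\tens\xi.
\]
Applying \eqref{uniq} to the functional $x\mapsto\langle\eta_k|\Lambda(x)\rangle$ we get $\eta_k\in\CC\Lambda(1)$. Hence $\zeta_j=\sum_k\eta_kv_{kj}\in\Lambda(\Bohr)$.

\medskip
{\sc Step 6: norm approximation.} The algebra $B=\pi_\tau(\Bohr)$ is the reduced version of the Bohr compactification. Let $\cN=B''$, with comultiplication $\del_\cN$ and Haar trace $\tau$. Let $\Phi\colon M\to\cN$ be $\pi_\tau$ followed by the trace preserving conditional expectation. By Step 5, $\Phi=\pi_\tau$ on $\CAP$. Let $E\colon\cN\overline\tens\cN\to\cN$ be the unital completely positive map determined by
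\[
\tau\bigl(aE(z)\bigr)=(\tau\tens\tau)\bigl(\del_\cN(a)z\bigr)\qquad(a\in\cN).
\]
By invariance $E(b\tens1)=E(1\tens b)=\tau(b)1$. So the Cauchy--Schwarz inequality gives $\|E(b\tens c)\|\leq\|b\|_2\|c\|_2$. If $b$ and $c$ are matrix elements, then $E(b\tens c)\in B$ by the orthogonality relations. Consequently $E(\cN\tens\cN)\subset B$.

For $x\in\CAP$ and a matrix element $a\in\Bohr$ we have
\[
\tau\Bigl(\pi_\tau(a)\,E\bigl((\Phi\tens\Phi)\del(x)\bigr)\Bigr)=(\tau\tens\tau)\del(ax)=\m(ax).
\]
Thus $\pi_\tau(x)=E((\Phi\tens\Phi)\del(x))\in B$. This shows that $\pi_\tau(\CAP)=\pi_\tau(\Bohr)$. The kernel of $\pi_\tau$ on $\CAP$ is $J$, and statement (2) follows.
\qed

\section{Further examples}\label{further}

\paragraph{Duals of free orthogonal and unitary quantum groups.}
Let $N\geq3$ and $N=q+q^{-1}$ with $0<q<1$. Put $[n]=(q^{-n}-q^n)/(q^{-1}-q)$. By \cite{Ba} the irreducible representations of $O_N^+$ act on spaces $H_n$ of dimension $[n+1]$, $n\geq0$. Here $H_n\subset(\CC^N)^{\tens n}$ is the common kernel of the contractions of adjacent factors with the standard bilinear form, and
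\[
H_n\tens H_m\cong\bigoplus_{k=0}^{\min\{n,m\}}H_{n+m-2k}.
\]
Let $p_k$ be the projection onto the $k$th summand, with $p_k=0$ for larger $k$. We shall use the following estimate \cite[Proposition 3.1]{BC}, which goes back to \cite{Ve}. There is a constant $C$, depending only on $N$, such that
\begin{equation}\label{ent}
\|p_k(\xi\tens\eta)\|\leq Cq^{k/2}\|\xi\|\|\eta\|\qquad(\xi\in H_n,\ \eta\in H_m).
\end{equation}

\begin{theorem}\label{nomean}
Let $(A,\del)$ be the dual of $O_N^+$ or $U_N^+$ with $N\geq3$. There are an element $x=x^*\in M$ with $\cst(1,x)\subset\AP$ and normal states $\om_n,\om'_n$ such that
\[
\|L_{\om_n}x-1\|\to0,\qquad\|L_{\om'_n}x\|\to0.
\]
Hence there is no invariant mean on $\AP$, on $\WAP$, or on the largest $\cst$-subalgebra of\/ $\WAP$ introduced in {\rm\cite{D2}}.
\end{theorem}

\proof
We begin with $O_N^+$. Let $\mathcal B$ be the set of $x\in M$ such that for every $k$
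\[
\lim_{n\to\infty}\sup_m\bigl\|\bigl(\del(y)_{n,m}-y_n\tens1\bigr)p_k\bigr\|=0\qquad\text{for }y=x\text{ and }y=x^*.
\]
As $p_k$ commutes with $\del(M)$, this is a unital $\cst$-algebra. For $x\in\mathcal B$, unit vectors $\xi\in H_n$, $\eta\in H_m$ and any $K$, estimate \eqref{ent} gives
\[
\bigl\|(\del(x)-x\tens1)(\xi\tens\eta)\bigr\|\leq\sum_{k\leq K}\bigl\|(\del(x)_{n,m}-x_n\tens1)p_k\bigr\|+2C\|x\|\sum_{k>K}q^{k/2}.
\]
Therefore
\begin{equation}\label{flat}
\lim_{n\to\infty}\sup\bigl\{\|L_\om x-\om(x)1\|:\om\in B(H_n)_*,\ \|\om\|\leq1\bigr\}=0.
\end{equation}
So $\om\mapsto L_\om x$ is a limit of finite rank operators, and $\mathcal B\subset\AP$.

Let $Q_n$ be the projection of $H_1\tens H_n$ onto $H_{n-1}$, with $Q_0=0$, and let $Q=(Q_n)\in B(H_1)\tens M$. We claim that all slices $(\om\tens\id)Q$ lie in $\mathcal B$. On $H_1\tens H_n\tens H_m$ put $P=Q_n\tens1$ and $Q'=(\id\tens\del)Q$. Take $k<n$ with $k\leq m$, and let $l=n+m-2k$. Write $1\tens p_k=e_k^++e_k^-$, where $e_k^\pm$ projects onto a copy of $H_{l\pm1}$. Then $Q'(1\tens p_k)=e_k^-$. By Schur's lemma there are $\alpha_k,\beta_k\in[0,1]$ with
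\[
e_k^+Pe_k^+=\alpha_ke_k^+,\qquad e_k^-Pe_k^-=(1-\beta_k)e_k^-,\qquad\|(P-Q')(1\tens p_k)\|^2=\max\{\alpha_k,\beta_k\}.
\]
The range of $P$ is a copy of $H_{n-1}\tens H_m$. It does not contain $H_{n+m+1}$, and it contains $H_{l-1}$ at most once. Hence $\alpha_0=0$, and $\alpha_{k+1}\leq\beta_k$ whenever $\alpha_{k+1}$ is defined. Moreover $(\Tr\tens\id)Q_n=[n]/[n+1]$, so computing the trace of $P(1\tens p_k)$ in two ways gives
\[
\beta_k=1-\frac{[n][l+1]}{[n+1][l]}+\alpha_k\frac{[l+2]}{[l]}.
\]
Now $l\geq n-k$ and $[j]/[j+1]\to q$. By induction on $k$, both $\alpha_k$ and $\beta_k$ tend to $0$ as $n\to\infty$, uniformly in $m$. This proves the claim.

Let $\xi=2^{-1/2}(1,i,0,\dots,0)$. Since $\sum_j\xi_j^2=0$, the vectors $\xi^{\tens n}$ and $\overline\xi{}^{\tens n}$ lie in $H_n$. Let $\om_n$ and $\om'_n$ be their vector states. Contraction of the first two factors is an intertwiner $c_n\colon H_1\tens H_n\to H_{n-1}$ with $\Tr(c_n^*c_n)=[n+1]$, so $Q_n=\frac{[n]}{[n+1]}c_n^*c_n$. For $x=q^{-1}(\om_{\overline\xi,\overline\xi}\tens\id)Q$ we obtain
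\[
\om_n(x)=q^{-1}[n]/[n+1]\to1,\qquad\om'_n(x)=0.
\]
The required limits follow from \eqref{flat}.

The inclusion $O_N^+\subset U_N^+$ induces an injective unital normal $*$-homomorphism from the algebra $M$ of $O_N^+$ to that of $U_N^+$, which preserves comultiplications. It maps $\AP$ into $\AP$, and normal states extend along it. This gives the statement for $U_N^+$. In both cases an invariant mean would have to take each of the values $1$ and $0$ at $x$.
\qed

\paragraph{Free groups.}
Products of almost periodic elements can also leave $\WAP$ for duals of discrete groups. The norm estimate below is of the type introduced by Leinert \cite{Le}. For other exotic features of $\FA(G)$ for groups with free subgroups see \cite{Lo}.

\begin{proposition}\label{free}
There is $x\in\AP(\widehat{\FF_\infty})$ with $x^*x\notin\WAP(\widehat{\FF_\infty})$.
\end{proposition}

\proof
Let $a,b_1,b_2,\dots$ be free generators and identify $B=\lambda(a)''$ with $L^\infty(\mathbb T)$. Let $p_j$ and $q_j$ be the projections onto the spans of the reduced words beginning with $b_j$ and $b_j^{-1}$. Then $\lambda(b_j)=p_j\lambda(b_j)+\lambda(b_j)q_j$. For $f=f^*\in B$ both $f\sum p_j$ and $f\sum q_j$ have norm $\|f\|_2$. Hence for $0\leq f\leq1$ and scalars $\alpha_j$,
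\begin{equation}\label{lein}
\Bigl\|\sum_j\alpha_jf\lambda(b_j)f\Bigr\|\leq2\|f\|_2\Bigl(\sum_j|\alpha_j|^2\Bigr)^{1/2}.
\end{equation}
Taking $f=1$ and dualizing, we get $\sum_j|v(gb_jg')|^2\leq4\|v\|^2$ for $v\in\FA(\FF_\infty)$ and $g,g'\in\FF_\infty$.

Choose smooth functions $0\leq f_k\leq1$ of norm one, supported in disjoint arcs which shrink to a point. Put
\[
x_k=\frac1{\|f_k\|_2\sqrt{n_k}}\sum_{j=1}^{n_k}f_k\lambda(b_j)f_k.
\]
By \eqref{lein}, $\|x_k\|\leq2$. These elements have orthogonal left supports and orthogonal right supports, so $x=\sum x_k$ converges strongly. Expanding $f_k$ in its Fourier series we find
\[
\|v\cdot x_k\|\leq\frac{4\|\widehat{f_k}\|_{\ell^1}^2}{\|f_k\|_2\sqrt{n_k}}\|v\|\leq2^{-k}\|v\|
\]
if $n_k$ is chosen large enough. Each $x_k$ is in the reduced group $\cst$-algebra and hence almost periodic. So $x$ is almost periodic.

The conditional expectation $E_B$ commutes with the action of $\FA(\FF_\infty)$, so it preserves $\WAP$. We have $E_B(x^*x)=\sum f_k^2$, which is not in $\mathrm C(\mathbb T)$. But every weakly almost periodic element of $B$ is the weak limit of its Fej\'er means, and so belongs to $\mathrm C(\mathbb T)$.
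\qed

\paragraph{Duals of locally compact groups.}
If $H$ is a closed subgroup of $G$, then $\VN(H)\subset\VN(G)$, and by Herz's theorem restriction is a quotient map $\FA(G)\to\FA(H)$. Hence
\begin{equation}\label{herz}
\AP(\widehat H)=\AP(\widehat G)\cap\VN(H),\qquad\WAP(\widehat H)=\WAP(\widehat G)\cap\VN(H).
\end{equation}
To combine our results into a statement about all groups we need one more construction, for solvable Lie groups.

\begin{proposition}\label{solv}
Let $H=V\rtimes\RR$ with $V=\RR^d$. If there is a continuous homomorphism $\theta\colon H\to G$ with non-abelian image, then $\WAP(\widehat G)$ is not an algebra.
\end{proposition}

\proof
Let $B=\cst(H)$, with canonical unitaries $u_g\in\mathrm M(B)$. The Fourier--Stieltjes algebra $B^*$ acts contractively on $\mathrm M(B)$ with $v\cdot u_g=v(g)u_g$. This action preserves $B$ and is strictly continuous on bounded subsets of $\mathrm M(B)$. The representation $\lambda\circ\theta$ gives a $*$-homomorphism $\rho\colon\mathrm M(B)\to\VN(G)$, and $\langle\rho(y),v\rangle=\langle y,v\circ\theta\rangle$ for $v\in\FA(G)$.

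We regard $\mathrm C_0(\widehat V)=\cst(V)$ as a non-degenerate subalgebra of $\mathrm M(B)$. Conjugation by the $u_g$ gives a linear action of $H$ on $\widehat V$. The spectrum $\Sigma\subset\widehat V$ of $\rho|_V$ is a subgroup, being the closure of the image of the dual group of $\overline{\theta(V)}$. If $H$ fixed $\Sigma$ pointwise, then $\theta(H)$ would be abelian. So there is $\xi\in\Sigma$ whose orbit map under $\RR$ is injective on some interval $[0,t_0]$. Let $\nu$ be normalized Lebesgue measure on $[0,1]^d\times[0,t_0]\subset H$. Choose a $\nu$-equidistributed sequence $(g_i)$ in this set with distinct last coordinates. The points $g_i\xi$ are then distinct and non-zero.

Fix $\phi\in\mathrm C_c^\infty(\widehat V)$ with $0\leq\phi\leq1$ and $\phi=1$ near $0$. Let $\phi_k(\chi)=\phi(4^{-k}(\chi-n_k\xi))$ and let $D_k$ be its support. Choose the integers $n_k$ growing so fast that each of the two families $(D_k)_k$ and $(g_iD_k)_{i\leq k}$ is pairwise disjoint and tends to infinity. Since $n_k\xi\in\Sigma$, there are unit vectors $\zeta_k\in L^2(G)$ with $\rho(\phi_k)\zeta_k=\zeta_k$. Put
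\[
a_k=\phi_k\Bigl(\frac1{\eps_k}\int_0^{\eps_k}u_{(0,t)}\,dt\Bigr)\phi_k\in B,
\]
where $0<\eps_k\leq4^{-k}$ is so small that $\|\rho(a_k)\zeta_k\|\geq1/2$. By the disjointness of supports, for each bounded function $v$ on $H$ the series
\[
y^v=\sum_{k\text{ even}}k^{-1/2}\sum_{i\leq k}v(g_i)u_{g_i}a_k
\]
converges strictly. Its terms have orthogonal left supports and orthogonal right supports, and the $k$th term has norm at most $(k^{-1}\sum_{i\leq k}|v(g_i)|^2)^{1/2}$. Let $y=y^1$. Then $y^*y=\sum_{k\text{ even}}a_k^*a_k$.

Let $v\in B^*$ be a matrix element between smooth vectors. The element $a_k$ is the integral of $u$ against a convolution of three measures, carried by $V$, $\RR$ and $V$. These have bounded total variation and first absolute moments $O(4^{-k})$. Hence, uniformly in $g\in H$,
\[
\|v\cdot(u_ga_k)-v(g)u_ga_k\|=O(4^{-k}),\qquad\|v\cdot(a_k^*a_k)-v(0,0)a_k^*a_k\|=O(4^{-k}).
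\]
In particular $v\cdot y-y^v\in B$. Since such $v$ are norm dense in $B^*$, we conclude that
\begin{equation}\label{two}
\dist(v\cdot y,B)\leq\|v\|_{L^2(\nu)},\qquad v\cdot(y^*y)-v(0,0)y^*y\in B\qquad(v\in B^*).
\end{equation}
By the first statement, Lemma \ref{dl} applies to the form $(v,v')\mapsto\langle y,vv'\rangle$, with $T$ the restriction map $B^*\to L^2(\nu)$. So $x=\rho(y)\in\WAP(\widehat G)$.

Let $v_k\in\FA(G)$ be the vector state of $\zeta_k$. Then $v_k\circ\theta\to0$ weak$^*$ in $B^*$, because $D_k$ tends to infinity. The number $\langle x^*x,v_k\rangle$ is at least $1/4$ for even $k$ and is zero for odd $k$. By the second statement of \eqref{two},
\[
\liminf_j\langle x^*x,v_{2i+1}v_{2j}\rangle\geq\tfrac14\quad\text{for all }i,\qquad\lim_i\langle x^*x,v_{2i+1}v_{2j}\rangle=0\quad\text{for all }j.
\]
Thus $x^*x\notin\WAP(\widehat G)$.
\qed

\begin{theorem}\label{lc}
Let $G$ be a locally compact group.
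\begin{itemize}
\item[{\rm(1)}] If $G$ has a closed subgroup isomorphic to $SU(2)$, $SO(3)$ or $\FF_2$, then neither $\AP(\widehat G)$ nor $\WAP(\widehat G)$ is an algebra.
\item[{\rm(2)}] If\/ $\WAP(\widehat G)$ is an algebra, then $G$ has an open abelian subgroup.
\item[{\rm(3)}] If $G$ is amenable or almost connected, then $\WAP(\widehat G)$ is an algebra if and only if $G$ has an open abelian subgroup.
\end{itemize}
\end{theorem}

\proof
{\sc Ad (1).} Combine \eqref{herz} with Theorem \ref{factor} and Proposition \ref{free}.

{\sc Ad (2).} We use Iwasawa's local splitting theorem (see \cite{HM}). It provides a compact subgroup $K\subset G$, a simply connected Lie group $L$ and an open continuous homomorphism $K\times L\to G$ with discrete kernel which is the inclusion on $K$. By \eqref{herz} and Corollary \ref{cpt}, $K$ has an open abelian subgroup. So it suffices to show that $L$ is abelian.

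Suppose it is not, and let $\mathfrak s$ be a minimal non-abelian subalgebra of its Lie algebra. If $\mathfrak s$ is not solvable, it contains $\mathfrak{su}(2)$ or $\mathfrak{sl}(2,\RR)$. The latter has a proper non-abelian subalgebra, so $\mathfrak s=\mathfrak{su}(2)$. Then $G$ contains $SU(2)$ or $SO(3)$, contrary to (1). If $\mathfrak s$ is solvable, it has an ideal of codimension one, which is abelian by minimality. We then obtain a locally injective homomorphism from a non-abelian group $\RR^d\rtimes\RR$ to $G$, contrary to Proposition \ref{solv}.

{\sc Ad (3).} Let $H$ be an open abelian subgroup of $G$. If $G$ is almost connected, then $H$ has finite index, so $G$ is amenable in either case. By \cite{Ul}, $\WAP(\widehat H)$ is the $\cst$-algebra of weakly almost periodic functions on the dual group of $H$. The space $\WAP(\widehat G)$ is invariant under multiplication by $\lambda(G)$ on both sides.

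By Leptin's theorem $\FA(G)$ has a bounded approximate identity $(v_i)$ of compactly supported functions. For $x\in\WAP(\widehat G)$ the elements $v_i\cdot x$ converge to $x$ weak$^*$, and hence weakly. Each $v_i$ is a finite sum of elements of $\FA(G)$ supported in single cosets of $H$. By \eqref{herz} it follows that $\WAP(\widehat G)$ is the closed linear span of $\lambda(G)\WAP(\widehat H)$. It is therefore invariant under right multiplication by $\WAP(\widehat H)$ as well as by $\lambda(G)$. So it is an algebra.
\qed

In particular, for connected $G$ the space $\WAP(\widehat G)$ is an algebra only when $G$ is abelian. The groups for which Theorem \ref{lc} leaves the question for $\WAP(\widehat G)$ undecided are the non-amenable ones with an open abelian subgroup and no closed copy of $\FF_2$.

\end{document}
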